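\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\begin{frontmatter}
\title{Parity Balancing of Unit Vectors in Arbitrary Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that \(n\) unit vectors in any \(d\)-dimensional real normed space have
a signed sum of norm at most \(d-1\) whenever \(n-d\) is odd. This answers a
question of Swanepoel, and the bound is optimal. More generally, if \(n-d\) is
positive and odd and the vectors have arbitrary norms, then some signed sum has
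norm at most the sum of the \(d\) largest norms minus the smallest one. Both
results follow from a structure theorem: if all signed sums are long, the
vectors split into a basis and nearly cancelling pairs. The proof deletes one
closest pair at a time, and a local lemma on \(d+1\) vectors shows that each
deletion preserves the combinatorial symmetry of a section of the cube. For
rational vectors, the signs can be found in deterministic polynomial time with
an oracle that compares norms.
\end{abstract}

\begin{keyword}
normed space \sep vector balancing \sep parity \sep cube section \sep
deterministic algorithm
\MSC[2020] 52A21 \sep 52A40 \sep 52B12
\end{keyword}
\end{frontmatter}

\section{Introduction}

How short can a signed sum of unit vectors be made? B\'ar\'any and Grinberg
\cite{BG} showed that in every \(d\)-dimensional normed space one can reach norm
at most \(d\), however many vectors there are. Equality holds for the standard
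basis of \(\ell_1^d\), and it persists when an even number of copies of a basis
vector is added. In all these examples the number \(n\) of vectors has the
parity of \(d\).

Swanepoel \cite{Swanepoel} proved that in a normed plane the bound drops from
\(2\) to \(1\) when \(n\) is odd (see also \cite{BGG}). In
\cite[Section~4]{Swanepoel} he suggested that \(d-1\) might suffice in every
\(d\)-dimensional space when \(n\not\equiv d\pmod 2\). Zhao and Li \cite{ZL1}
recently confirmed this for \(\ell_1^d\), by an argument based on dominant
coordinates. In Euclidean space the corresponding sharp bound is \(\sqrt{d-1}\).
It was proposed by Hollom, Portier and Souza \cite{HPS} and, after progress by
Hollom and Sorkin \cite{HS}, proved by Zhao and Li \cite{ZL2}. We settle
Swanepoel's question for all norms. Throughout, \(X\) is a real normed space of
dimension \(d\ge1\).

\begin{theorem}\label{thm:main}
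If \(n\not\equiv d\pmod2\) and \(v_1,\dots,v_n\) are unit vectors in \(X\), then
some \(\eps\in\{-1,1\}^n\) satisfies
\[
\left\|\sum_{i=1}^n\eps_iv_i\right\|\le d-1.
\]
\end{theorem}

For \(n<d\) this is the triangle inequality. For \(n>d\) it is a special case of
the next theorem, which makes no assumption on the lengths.

\begin{theorem}\label{thm:weighted}
Let \(n-d\) be positive and odd, and let \(v_1,\dots,v_n\in X\) be ordered so
that \(\|v_1\|\ge\dots\ge\|v_n\|\). Then some \(\eps\in\{-1,1\}^n\) satisfies
\begin{equation}\label{eq:weighted}
\left\|\sum_{i=1}^n\eps_iv_i\right\|\le\|v_1\|+\dots+\|v_d\|-\|v_n\|.
\end{equation}
\end{theorem}

This is sharp for all such \(n\) and \(d\), and for all values of the norms on
the right. Given \(r_1\ge\dots\ge r_d\ge r\ge0\), take in \(\ell_1^d\) the
vectors \(r_1e_1,\dots,r_{d-1}e_{d-1}\), then \(n-d\) copies of \(r_de_d\), and
finally \(re_d\). Since \(n-d\) is odd, the last coordinate of a signed sum has
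absolute value at least \(r_d-r\). The choice \(r_1=\dots=r_d=r=1\) shows that
Theorem~\ref{thm:main} is sharp as well.

The role of parity is explained by the following description of families whose
signed sums are all long.

\begin{theorem}\label{thm:pairing}
Let \(n\ge d\), let \(v_1,\dots,v_n\in X\) satisfy
\(\|v_1\|\ge\dots\ge\|v_n\|\), and let \(0\le\delta\le\|v_n\|\). Suppose that
\begin{equation}\label{eq:H}
\left\|\sum_{i=1}^n\eps_iv_i\right\|>\|v_1\|+\dots+\|v_d\|-\delta
\qquad\text{for all }\eps\in\{-1,1\}^n.
\end{equation}
Then \(n-d=2m\) is even. Moreover, there are a partition of \(\{1,\dots,n\}\)
into a set \(B\) and pairs \(\{a_1,b_1\},\dots,\{a_m,b_m\}\), and signs
\(s_1,\dots,s_m\), such that \((v_j)_{j\in B}\) is a basis of \(X\) and, for
every \(\theta\in\{-1,1\}^m\),
\begin{equation}\label{eq:pairing}
\sum_{i=1}^m\theta_i\,(v_{a_i}-s_iv_{b_i})\in
\Bigl\{\sum_{j\in B}y_jv_j:\ \sum_{j\in B}|y_j|\,\|v_j\|<\delta\Bigr\}.
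\end{equation}
\end{theorem}

Theorem~\ref{thm:weighted} follows by taking \(\delta=\|v_n\|\).

The proof studies \emph{holes}, that is, points far from all signed sums of a
subfamily. Its main ingredient concerns only \(d+1\) vectors: a hole that is a
combination of them with coefficients in \([-1,1]\) is longer than some
\(v_k\pm v_l\). Now take a closest pair, give it cancelling coefficients, and
slide these from one sign choice to the other. The target left for the other
vectors cannot enter or leave any of their parallelepipeds, since a crossing
would produce a closer pair. So the pair can be deleted without destroying the
symmetry we had at the origin. The deletions continue until exactly \(d\)
vectors remain.

The setting of cube sections and vertex rounding goes back to \cite{BG}, and we
use it as in \cite{ZL1}. Replacing two terms by their difference is the idea of
the differencing method of Karmarkar and Karp \cite{KK}, and nearly parallel
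vectors are paired in \cite{HS}. Closest to our induction is the first stage of
\cite{ZL2}, where shortest signed sums of even length are removed greedily and
shown to be reversible at every vertex. That argument relies on Euclidean second
moments and is followed by an analysis of the remaining section. Here
Lemmas~\ref{lem:short} and~\ref{lem:close} need only the triangle inequality,
and they let the removal run to the end.

We collect the rounding estimates in Section~\ref{sec:rounding} and prove the
local lemmas in Section~\ref{sec:local}. Theorem~\ref{thm:pairing} is proved in
Section~\ref{sec:removal}, and Section~\ref{sec:algorithm} turns the proof into
an algorithm.

\section{Rounding at vertices}\label{sec:rounding}

Fix \(v_1,\dots,v_n\) and \(\delta\) as in the first sentence of
Theorem~\ref{thm:pairing}, and put
\[
\rho=\|v_1\|+\dots+\|v_d\|-\delta.
\]
Any \(d\) of the vectors have total norm at most \(\rho+\delta\), and each vector
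has norm at least \(\delta\). As \(n\ge d\), it follows that
\begin{equation}\label{eq:budget}
\sum_{j\in F}\|v_j\|\le
\begin{cases}
\rho+\delta&\text{if }|F|=d,\\
\rho&\text{if }|F|\le d-1.
\end{cases}
\end{equation}

For \(R\subseteq[n]=\{1,\dots,n\}\) and \(x\in\R^R\), let \(x_F\) denote the
restriction of \(x\) to \(F\subseteq R\), and set
\[
Vx=\sum_{i\in R}x_iv_i,\qquad N(x)=\sum_{i\in R}|x_i|\,\|v_i\|.
\]
Thus \(\|Vx\|\le N(x)\). For a target \(p\in X\), define
\[
Q_R=[-1,1]^R,\qquad K(R,p)=\{x\in Q_R:Vx=p\}.
\]
Coordinate \(i\) of \(x\in Q_R\) is called \emph{fixed} when \(|x_i|=1\) and
\emph{free} otherwise; \(F(x)\) is the set of free coordinates. A
\emph{rounding} of \(x\) is a sign vector \(\eps\) with
\(|\eps_i-x_i|=1-|x_i|\) for all \(i\).

\begin{lemma}[Vertices]\label{lem:vertex}
If a face \(G\) of \(Q_R\) meets \(K(R,p)\), then it contains a vertex of
\(K(R,p)\). At every vertex \(x\), the vectors \(v_j\) with \(j\in F(x)\) are
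linearly independent, and so \(|F(x)|\le d\).
\end{lemma}

\begin{proof}
The set \(G\cap K(R,p)\) is a nonempty face of the polytope \(K(R,p)\), so it
contains a vertex. If \(Vg=0\) for some nonzero \(g\) supported on \(F(x)\),
then \(x\pm\lambda g\in K(R,p)\) for small \(\lambda>0\), and \(x\) is not a
vertex.
\end{proof}

Call \(p\in X\) a \emph{hole} of \(R\) if
\[
\|V\eps-p\|>\rho\qquad\text{for all }\eps\in\{-1,1\}^R.
\]
Hypothesis \eqref{eq:H} says that \(0\) is a hole of \([n]\). Two rules are
immediate from the definition. If \(p\) is a hole of \(R\), then so is \(-p\).
If in addition \(J\subseteq R\) and \(\sigma\in\{-1,1\}^{R\setminus J}\), then
\(p-V\sigma\) is a hole of \(J\).

\begin{lemma}[Rounding at a hole]\label{lem:round}
Let \(p\) be a hole of \(R\), and let \(x\in K(R,p)\). Then \(|F(x)|\ge d\). If
\(F(x)\subseteq B\subseteq R\) and \(|B|=d\), then \(N(x_B)<\delta\).
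\end{lemma}

\begin{proof}
Let \(\eps\) be a rounding of \(x\). Whenever \(F(x)\subseteq F\subseteq R\),
\[
\rho<\|V\eps-p\|=\|V(\eps-x)\|\le\sum_{j\in F}\|v_j\|-N(x_F).
\]
Apply \eqref{eq:budget}, first with \(F=F(x)\) and then with \(F=B\).
\end{proof}

In particular, if \(p\) is a hole of \(R\), then each vertex of \(K(R,p)\) has
exactly \(d\) free coordinates, and the corresponding vectors form a basis of
\(X\).

\section{Holes and close pairs}\label{sec:local}

The first lemma is a rounding estimate in which one generator \(u\) is an
arbitrary vector of \(X\). We will apply it twice: once with \(u\) the difference
of a pair, and once with \(u\) a hole.

\begin{lemma}[Length comparison]\label{lem:short}
Let \(|F|\le d-1\) and \(u\in X\), and let \(c=tu+Vy\) with \(t\in[-1,1]\) and
\(y\in Q_F\). If \(c-u\) and \(c+u\) are holes of \(F\), then \(\|c\|<\|u\|\).
\end{lemma}

\begin{proof}
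Let \(\tau\) be a sign nearest to \(t\), and let \(\xi\) be a rounding of \(y\).
Since \(c-\tau u\) is a hole of \(F\), \eqref{eq:budget} gives
\[
\begin{aligned}
\rho<\|V\xi-(c-\tau u)\|
&=\|(\tau-t)u+V(\xi-y)\|\\
&\le(1-|t|)\|u\|+\sum_{j\in F}\|v_j\|-N(y)\\
&\le(1-|t|)\|u\|+\rho-N(y).
\end{aligned}
\]
Hence \(N(y)<(1-|t|)\|u\|\), and \(\|c\|\le|t|\,\|u\|+N(y)<\|u\|\).
\end{proof}

\begin{lemma}[Close pair]\label{lem:close}
Let \(|J|=d+1\), let \(q\) be a hole of \(J\), and let \(k\) be a fixed
coordinate of a vertex \(x\) of \(K(J,q)\). Then there are
\(l\in J\setminus\{k\}\) and a sign \(s\) with
\[
\|v_k-sv_l\|<\|q\|.
\]
\end{lemma}

\begin{proof}
Put \(B=J\setminus\{k\}\). By Lemmas~\ref{lem:vertex} and~\ref{lem:round},
\(F(x)=B\), the vectors \((v_j)_{j\in B}\) form a basis, and \(N(x_B)<\delta\).
We keep the coefficient of \(v_k\) and move the target from \(q\) to \(-q\). For
\(\lambda\in[-1,1]\), define \(z(\lambda)\in\R^B\) by
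\[
x_kv_k+Vz(\lambda)=\lambda q.
\]
Then \(z\) is an affine function and \(z(1)=x_B\in Q_B\). Let \(\kappa\) be the
least \(\lambda\in[-1,1]\) with \(z(\lambda)\in Q_B\).

Suppose that \(\kappa=-1\). Then \((x_k,z(-1))\in K(J,-q)\). Since \(-q\) is a
hole of \(J\), Lemma~\ref{lem:round} gives \(N(z(-1))<\delta\). Adding the
equations for \(\lambda=1\) and \(\lambda=-1\), we obtain
\[
2\|v_k\|=\|Vz(1)+Vz(-1)\|\le N(z(1))+N(z(-1))<2\delta,
\]
which contradicts \(\delta\le\|v_k\|\).

Thus \(\kappa>-1\), and by minimality \(w=z(\kappa)\) lies on the boundary of
\(Q_B\). Choose \(l\in B\) with \(|w_l|=1\), and put \(F=B\setminus\{l\}\) and
\[
c=x_kv_k+w_lv_l=\kappa q+V(-w_F).
\]
Both \(q\) and \(-q\) are holes of \(J\), and \(c\) is a signed sum of \(v_k\)
and \(v_l\). So \(q-c\) and \(-q-c\) are holes of \(F\), and hence so are
\(c-q\) and \(c+q\). Lemma~\ref{lem:short} with \(u=q\) gives \(\|c\|<\|q\|\).
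Take \(s=-x_kw_l\).
\end{proof}

The exclusion of \(\kappa=-1\) adapts the observation in \cite[Section~4]{ZL1}
that a released coordinate cannot travel to the opposite facet of the cube.

\section{Pair removal and the parity count}\label{sec:removal}

Let \(|R|>d\) and \(K(R,p)\ne\emptyset\). An index \(k\in R\) is \emph{active}
for \((R,p)\) if it is fixed at some point of \(K(R,p)\). Active indices exist
by Lemma~\ref{lem:vertex}. A \emph{closest triple} for \((R,p)\) is a triple
\((a,b,s)\) that minimizes \(\|v_a-sv_b\|\) over active \(a\), all
\(b\in R\setminus\{a\}\), and \(s\in\{-1,1\}\). Given such a triple, we write
\[
\eta=v_a-sv_b,\qquad R'=R\setminus\{a,b\}.
\]
For \(t\in[-1,1]\), a point \(y\) lies in \(K(R',p-t\eta)\) exactly when its
extension by \(x_a=t\) and \(x_b=-st\) lies in \(K(R,p)\). We call \((t,y)\) a
\emph{wall point} if \(t\in[-1,1]\), \(y\in K(R',p-t\eta)\) and
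\(|F(y)|\le d-1\).

\begin{lemma}[No wall points]\label{lem:wall}
If \(p\) is a hole of \(R\), then a closest triple for \((R,p)\) has no wall
point.
\end{lemma}

\begin{proof}
Suppose that \((t,y)\) is a wall point. As \(|R'|\ge d-1\), we can choose \(F\)
with \(F(y)\subseteq F\subseteq R'\) and \(|F|=d-1\). Put
\[
J=F\cup\{a,b\},\qquad q=p-Vy_{R'\setminus F}=t\eta+Vy_F.
\]
Since \(y_{R'\setminus F}\) is a sign vector, \(q\) is a hole of \(J\). Therefore
\(q-\eta\) and \(q+\eta\) are holes of \(F\), and Lemma~\ref{lem:short} with
\(u=\eta\) gives \(\|q\|<\|\eta\|\).

The polytope \(K(J,q)\) contains \((t,-st,y_F)\), so it has a vertex \(x\).
Because \(|J|=d+1\), some coordinate \(k\) of \(x\) is fixed. Extending \(x\) by
\(y_{R'\setminus F}\) gives a point of \(K(R,p)\), so \(k\) is active for
\((R,p)\). By Lemma~\ref{lem:close}, there are \(l\in J\setminus\{k\}\) and a
sign \(s'\) with
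\[
\|v_k-s'v_l\|<\|q\|<\|\eta\|.
\]
This contradicts the choice of \((a,b,s)\).
\end{proof}

To record which parallelepipeds contain the target, define
\[
\cT(R,p)=\{G:\ G\text{ is a \(d\)-dimensional face of }Q_R
\text{ and }p\in V(G)\}.
\]
Note that \(G\in\cT(R,p)\) if and only if \(-G\in\cT(R,-p)\).

\begin{lemma}[Sliding a closest pair]\label{lem:slide}
If \(p\) is a hole of \(R\) and \((a,b,s)\) is a closest triple for \((R,p)\),
then \(\cT(R',p-t\eta)\) does not depend on \(t\in[-1,1]\).
\end{lemma}

\begin{proof}
Let \(G\) be a \(d\)-dimensional face of \(Q_{R'}\), and consider the closed set
\[
I_G=\{t\in[-1,1]:p-t\eta\in V(G)\}.
\]
If \(t\in I_G\), then \(G\) contains a vertex \(y\) of \(K(R',p-t\eta)\). By
Lemma~\ref{lem:wall}, \(y\) has at least \(d\) free coordinates, so it lies in
the relative interior of \(G\). By Lemma~\ref{lem:vertex}, its free vectors form
a basis. Hence \(V(G)\) contains a neighborhood of \(Vy=p-t\eta\). Thus \(I_G\)
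is also open in \([-1,1]\), and it is either empty or the whole interval.
\end{proof}

We can now set up the induction. Let \(R\subseteq[n]\), and let
\(\cP=-\cP\) be a nonempty set of holes of \(R\). Say that \((R,\cP)\) is
\emph{coherent} if \(\cT(R,p)\) is nonempty and is the same for all
\(p\in\cP\). Coherence implies \(|R|\ge d\), since \(Q_R\) must have a
\(d\)-dimensional face.

\begin{proposition}[Pair removal]\label{prop:remove}
If \((R,\cP)\) is coherent and \(|R|>d\), then there are distinct \(a,b\in R\)
and a sign \(s\) such that, with \(\eta=v_a-sv_b\), the pair
\[
\bigl(R\setminus\{a,b\},\ \{p\pm\eta:p\in\cP\}\bigr)
\]
is coherent.
\end{proposition}

\begin{proof}
Let \(\cT\) be the common value of \(\cT(R,p)\). Since \(\cP=-\cP\), the family
\(\cT\) is closed under \(G\mapsto-G\).

For \(p\in\cP\), an index \(k\) is active for \((R,p)\) if and only if \(x_k\)
is constant on some \(G\in\cT\). Indeed, an active index is fixed at some vertex
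of \(K(R,p)\). That vertex has exactly \(d\) free coordinates, so the smallest
face of \(Q_R\) containing it belongs to \(\cT\). The converse is clear. Hence
the active indices do not depend on \(p\), and we may choose one triple
\((a,b,s)\) that is closest for all \(p\in\cP\). Put \(R'=R\setminus\{a,b\}\).
The points \(p\pm\eta\) are holes of \(R'\), and they form a symmetric set.

Fix \(p\in\cP\). As \(a\) is active and \(\cT\) is symmetric, \(K(R,p)\) contains
a point with \(x_a=1\) and a point with \(x_a=-1\). The function \(x_a+sx_b\) is
nonnegative at the first point and nonpositive at the second, so it vanishes
somewhere on \(K(R,p)\). In other words, \(K(R',p-t\eta)\ne\emptyset\) for some
\(t\in[-1,1]\). A vertex of this polytope has exactly \(d\) free coordinates by
Lemmas~\ref{lem:vertex} and~\ref{lem:wall}, so \(\cT(R',p-t\eta)\ne\emptyset\).
Lemma~\ref{lem:slide} now gives
\begin{equation}\label{eq:flip}
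\cT(R',p-\eta)=\cT(R',p+\eta)\ne\emptyset.
\end{equation}

Finally, a \(d\)-dimensional face of \(Q_{R'}\) belongs to \(\cT(R',p-\eta)\) if
and only if its extension by \(x_a=1\) and \(x_b=-s\) belongs to \(\cT\). This
condition does not involve \(p\). So the family in \eqref{eq:flip} is the same
for all \(p\in\cP\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
By \eqref{eq:H}, the origin is a hole of \([n]\). The polytope \(K([n],0)\)
contains \(0\), and its vertices have exactly \(d\) free coordinates. Therefore
\(([n],\{0\})\) is coherent.

Apply Proposition~\ref{prop:remove} as long as more than \(d\) indices remain.
Each step removes two indices and preserves coherence, so it leaves at least
\(d\) of them. The process therefore stops after some number \(m\) of steps at a
coherent pair \((B,\cP)\) with \(|B|=d\). In particular, \(n-d=2m\).

If \((a_i,b_i,s_i)\) is the triple used at step \(i\), then \(\cP\) consists of
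the sums on the left of \eqref{eq:pairing}. Each \(p\in\cP\) is a hole of \(B\)
with \(K(B,p)\ne\emptyset\). Let \(y\) be a vertex of \(K(B,p)\). By
Lemmas~\ref{lem:vertex} and~\ref{lem:round}, \((v_j)_{j\in B}\) is a basis,
\(p=Vy\), and \(N(y)<\delta\). This is \eqref{eq:pairing}.
\end{proof}

This also completes the proofs of Theorems~\ref{thm:main}
and~\ref{thm:weighted}.

\begin{remark}[Alternating sums]
For \(d=1\), the right side of \eqref{eq:weighted} can be replaced by the
alternating sum of all the norms. One might therefore hope for the bound
\[
\|v_1\|+\dots+\|v_d\|-\|v_{d+1}\|+\|v_{d+2}\|-\dots-\|v_n\|
\]
in general. This fails already in the Euclidean plane. Take unit vectors with
\(v_1+v_2+v_3=0\), and orthogonal vectors \(v_4,v_5\) of length \(3/4\) such
that \(v_4+v_5\) makes an angle of \(15^\circ\) with \(v_1\). The proposed bound
is \(1\). The signed sums of the first three vectors are \(0\) and \(\pm2v_i\).
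Each of \(\pm v_4\pm v_5\) has squared length \(9/8\) and makes an angle of at
least \(15^\circ\) with every \(\pm v_i\), \(i\le3\). So every signed sum of the
five vectors has squared length at least
\[
\min\Bigl\{\tfrac98,\ 4+\tfrac98-3\sqrt2\cos15^\circ\Bigr\}
=\frac{29-12\sqrt3}{8}>1.
\]
\end{remark}

\begin{remark}[Particular norms]
Theorem~\ref{thm:main} gives the best constant valid for all norms, not the best
constant for each norm. It does not imply the Euclidean bound \(\sqrt{d-1}\) of
\cite{ZL2}. We do not know whether the intermediate bound \((d-1)^{1/p}\) holds
in \(\ell_p^d\) for \(1<p<2\) and \(d\ge3\).
\end{remark}

\section{A deterministic construction}\label{sec:algorithm}

The induction above keeps track of exponentially many faces and targets, but
finding the signs requires only one target at each level. We use the fact that,
for a polytope given by rational inequalities, one can test feasibility and
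compute a vertex optimizing a linear function in polynomial time
\cite{Schrijver}.

\begin{theorem}\label{thm:algorithm}
Let \(n-d\) be positive and odd, and let \(v_1,\dots,v_n\in\mathbb Q^d\). Suppose
that the norm on \(\R^d\) is given by an oracle that compares the norms of two
rational vectors. Then signs satisfying \eqref{eq:weighted} can be computed
deterministically in time polynomial in the length of the input.
\end{theorem}

In this section \(\delta=\|v_n\|\), so that \(\rho\) is the right side of
\eqref{eq:weighted}, and \eqref{eq:H} is not assumed. A \emph{state} is a pair
\((R,p)\) such that \(|R|-d\) is positive and odd, \(K(R,p)\ne\emptyset\), and
\(p=-V\sigma\) for a stored sign vector \(\sigma\) on \([n]\setminus R\). Linear
programming finds the active indices of a state, and the oracle then finds a
closest triple.

\begin{lemma}[From a wall point to signs]\label{lem:extract}
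Given a state, a closest triple for it, and a wall point \((t,y)\), one can
compute in polynomial time at most three sign vectors, one of which satisfies
\eqref{eq:weighted}.
\end{lemma}

\begin{proof}
Define \(F\), \(J\), \(q\), \(x\) and \(k\) as in the proof of
Lemma~\ref{lem:wall}. A sign vector \(\xi\) on \(J\) extends by \(\sigma\) and
\(y_{R'\setminus F}\) to a sign vector \(\eps\) on \([n]\) with
\(V\eps=V\xi-q\). The first two candidates for \(\xi\) are
\begin{enumerate}
\item[(i)] \((\tau,-s\tau)\) on \((a,b)\) together with a rounding of \(y_F\),
where \(\tau\) is a sign nearest to \(t\);
\item[(ii)] a rounding of \(x\).
\end{enumerate}
If \(|F(x)|<d\), then (ii) satisfies \(\|V\xi-q\|\le\rho\) by
\eqref{eq:budget}. Otherwise the free vectors at \(x\) form a basis, so \(z\) and
\(\kappa\) are defined as in the proof of Lemma~\ref{lem:close}, and we add
\begin{enumerate}
\item[(iii)] \(\tau'\) times a rounding of \((x_k,z(\kappa))\), where \(\tau'\)
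is a sign nearest to \(\kappa\).
\end{enumerate}
These are the only sign vectors at which the proofs of Lemmas~\ref{lem:wall}
and~\ref{lem:close} use the inequality \(\|V\xi-q\|>\rho\). Namely, (i) gives
\(\|q\|<\|\eta\|\), and (ii) gives \(N(z(1))<\delta\). Candidate (iii) gives
\(N(z(-1))<\delta\) when \(\kappa=-1\), and \(\|c\|<\|q\|\) when \(\kappa>-1\).
If all three satisfied the inequality, we would reach the same contradiction as
before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
By Lemma~\ref{lem:extract}, it suffices to find a wall point; we then output the
candidate with the shortest sum. Call a face \emph{asymmetric} for a state
\((R,p)\) if it belongs to \(\cT(R,p)\) but not to \(\cT(R,-p)\). The initial
state \(([n],0)\) has no asymmetric face.

\emph{Descent.} At a state \((R,p)\), compute a closest triple \((a,b,s)\) and a
vertex of \(K(R,p)\) at which \(a\) is fixed. This vertex lies in a
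\(d\)-dimensional face \(G\) of \(Q_R\) on which \(x_a\) is constant. If \(G\) is
asymmetric, begin the ascent. Otherwise \(G\) and \(-G\) both meet \(K(R,p)\),
so \(x_a+sx_b\) vanishes somewhere on \(K(R,p)\). We can then compute a vertex
\((t,y)\) of
\[
\{(t,y)\in[-1,1]\times Q_{R'}:\ t\eta+Vy=p\}.
\]
As in Lemma~\ref{lem:vertex}, it has at most \(d\) free coordinates. If
\(|F(y)|\le d-1\), it is a wall point. If not, then \(|t|=1\) and \(|R'|\ge d\),
so \(|R'|>d\) by parity. In that case append the signs \((t,-st)\) to \(\sigma\)
and continue from the state \((R',p-t\eta)\). After fewer than \(n\) steps, the
descent ends with a wall point or an asymmetric face.

\emph{Ascent.} Let \(G\) be asymmetric for a state \((R',p-t\eta)\) that was
obtained from \((R,p)\). Suppose first that \(p+t\eta\in V(G)\), and extend
\(G\) by \(x_a=-t\) and \(x_b=st\) to a face \(\widetilde G\) of \(Q_R\). Then
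\(V(\widetilde G)=V(G)-t\eta\) contains \(p\). It does not contain \(-p\),
because \(-(p-t\eta)\notin V(G)\). So \(\widetilde G\) is asymmetric for
\((R,p)\), and we repeat the step there.

Suppose instead that \(p+t\eta\notin V(G)\). Then the closed interval \(I_G\)
from the proof of Lemma~\ref{lem:slide} contains \(t\) but not \(-t\). Compute
its point \(t^*\) nearest to \(-t\), and a vertex \(y\) of \(K(R',p-t^*\eta)\)
lying in \(G\). If \(y\) had \(d\) free coordinates, then \(V(G)\) would contain
a neighborhood of \(p-t^*\eta\), contrary to the choice of \(t^*\). Hence
\((t^*,y)\) is a wall point for \((R,p)\) and its closest triple. Since the
initial state has no asymmetric face, this second case must eventually occur.

Altogether we solve \(O(n^2)\) linear programs and make \(O(n^3)\) oracle calls.
The targets \(p\) and \(q\) are signed sums of input vectors, so all numbers that
occur have polynomial length.
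\end{proof}

\begin{remark}
For the \(\ell_1\)-norm and unit vectors, the algorithms of \cite{ZL1} are
faster: they need at most \(O(nd^2)\) arithmetic operations. The gain in
Theorem~\ref{thm:algorithm} is that the norm and the lengths are arbitrary.
\end{remark}

\end{document}
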